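\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A degree inequality and holomorphic sectional curvature]
{On a degree inequality for compact K\"ahler manifolds\\
with semi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C55, Secondary 32Q10, 14M22.}
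\keywords{Holomorphic sectional curvature, Bochner formula, Twisted forms,
Truly flat tangent vectors, Structure theorems.}

\begin{abstract}
In this paper, we give a short proof of Matsumura's theorem on
surjective morphisms $\phi: X \to Y$ from a compact K\"ahler manifold
with semi-positive holomorphic sectional curvature
to a manifold with pseudo-effective canonical bundle:
such a morphism is a locally trivial submersion,
it splits $T_X$ holomorphically and orthogonally, and $Y$ is flat.
We show that a line bundle $E$ admitting a non-zero $E$-valued holomorphic form $\eta$
of positive degree satisfies $\deg E \geq 0$, and that $\eta$ is parallel when $\deg E=0$.
This follows from two classical Bochner formulas and the smooth metrics $h/(|\eta|_h^2+\e)$.
The argument needs neither resolutions of singularities nor estimates for singular metrics,
and it applies equally to meromorphic maps.
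\end{abstract}

\maketitle

\section{Introduction}\label{Sec-1}

A compact K\"ahler manifold with semi-positive curvature is expected
to be built from a flat part and a positively curved part.
For bisectional curvature, this was established by
Howard-Smyth-Wu \cite{HSW81} and Mok \cite{Mok88}.
For holomorphic sectional curvature, the positively curved part is the subject
of Yau's conjecture on rational connectedness \cite{Yau82},
which was proved by Heier-Wong \cite{HW20} for projective manifolds
and by Yang \cite{Yan18} in general.
The flat part is governed by the following theorem of Matsumura,
on which the structure theorems of \cite{Mat22, Mat26} rely.
Our purpose is to give a simpler proof of it.
All manifolds in this paper are connected.

\begin{theo}[{\cite[Theorem 1.4]{Mat18}}]\label{thm-main}
Let $\phi: X \to Y$ be a surjective holomorphic map between compact complex manifolds.
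Assume that $X$ carries a K\"ahler metric $g$ with semi-positive holomorphic sectional curvature
and that $K_Y$ is pseudo-effective. Then\,$:$
\begin{itemize}
\item[(1)] $\phi$ is a submersion.
\item[(2)] The $g$-orthogonal complement $W$ of $T_{X/Y}=\Ker d\phi$ is a holomorphic subbundle.
Thus $T_X=T_{X/Y}\oplus W \cong T_{X/Y}\oplus \phi^*T_Y$ holomorphically and orthogonally.
\item[(3)] $Y$ has a flat K\"ahler metric $g_Y$ and a finite \'etale cover by a complex torus.
If the fibers are connected, we can choose $g_Y$ so that
$\phi^*g_Y$ is the quotient metric $g_Q$ induced by $g$ on $\phi^*T_Y$.
\item[(4)] $\phi$ is holomorphically locally trivial.
\end{itemize}
\end{theo}

In \cite{Mat18}, the manifold $Y$ is assumed to be K\"ahler,
and (4) is proved only for projective $X$;
the latter restriction was removed in \cite[Theorem 1.6]{Mat22}.
The connectedness of the fibers in the last part of (3) is used tacitly in \cite{Mat18},
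and it cannot be omitted (see Remark \ref{rem-conn}).

We know of two earlier approaches, and both work with a singular metric on $\phi^*K_Y$.
Matsumura takes the metric induced by $g$, which degenerates on the critical locus.
He decomposes its curvature current on a log resolution,
and estimates it by means of frames of successive minimizers of the holomorphic sectional curvature
and integration along the fibers.
Zhang-Zhang \cite[Theorem 1.4]{ZZ23} take a metric with plurisubharmonic weights $\varphi$,
and show more generally that every pseudo-effective invertible subsheaf of $\Omega^m_X$ is parallel.
Their integral inequality involves products such as
$e^{\varphi}\partial\varphi\wedge\dbar\varphi$ and $e^\varphi\partial\dbar\varphi$,
whose treatment requires regularization and the Bedford-Taylor convergence theorem
(see also \cite[Section 2]{ZZ25}).

Our proof uses the pseudo-effectivity of $K_Y$ only to know the sign of one number,
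the degree of $\phi^*K_Y$.
Everything else is a computation with smooth metrics, which gives the following theorem.
We call an $m$-form with values in a line bundle \textit{decomposable}
if its value at each point is a wedge product of $m$ covectors (tensored with a vector of the line bundle).

\begin{theo}\label{thm-key}
Let $(X,g)$ be a compact K\"ahler manifold with semi-positive holomorphic sectional curvature
and $E$ be a holomorphic line bundle on $X$.
Let $\eta \in H^0(X,\Omega_X^m\otimes E)$ be a non-zero decomposable form with $m\geq 1$.
Then $\deg E \geq 0$ with respect to $g$. If $\deg E=0$, then\,$:$
\begin{itemize}
\item[(1)] $\eta$ is parallel for some flat hermitian metric on $E$. In particular, it has no zeros.
\item[(2)] $V:=\Ker \eta$ and $W:=V^{\perp}$ are parallel holomorphic subbundles of $T_X$.
\item[(3)] Every vector of $W$ is truly flat.
\end{itemize}
\end{theo}

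Here $v \in T_{X,p}$ is \textit{truly flat} (see \cite{HLWZ18}) if the curvature tensor satisfies
$R(v,\cdot,\cdot,\cdot)=0$.
Decomposability is assumed only to lighten the notation (see Remark \ref{rem-general}).
Theorem \ref{thm-main} is obtained by taking $\eta=\Lambda^{\dim Y}d\phi$.
Since Theorem \ref{thm-key} does not refer to fibers,
it also gives the following version of \cite[Theorem 1.7]{Mat18},
in which the map need not be almost holomorphic.

\begin{theo}\label{thm-mero}
Let $(X,g)$ and $Y$ be as in Theorem \ref{thm-main}, and let $\phi: X\dashrightarrow Y$
be a dominant meromorphic map with indeterminacy locus $I$.
Then there is a parallel orthogonal decomposition $T_X=V\oplus W$ on $X$
such that $W$ has rank $\dim Y$ and consists of truly flat vectors,
and $\phi$ is a submersion on $X\setminus I$ with $\Ker d\phi=V$.
The line bundle on $X$ extending $\phi^*K_Y$ is hermitian flat.
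Over an open subset of $Y$ on which $\phi$ is a proper morphism with connected fibers,
$g_Q$ is the pull-back of a flat K\"ahler metric.
\end{theo}

Let $d(X,g)$ be the minimum over $p\in X$ of the dimension of the space of truly flat vectors at $p$.
(This is $\dim X-n_{\rm tf}(X,g)$ in the notation of \cite{Mat18}.)
The first two statements below are \cite[Theorem 1.2, Corollary 1.6]{Mat18}.

\begin{cor}\label{cor-main}
Let $(X,g)$ be a compact K\"ahler manifold with semi-positive holomorphic sectional curvature.
\begin{itemize}
\item[(1)] If $X$ is projective, the base of its maximal rationally connected $($MRC\,$)$ fibration
has dimension at most $d(X,g)$.
In particular, $X$ is rationally connected if $d(X,g)=0$.
\item[(2)] $h^0(X,\Omega_X)\leq d(X,g)$.
\item[(3)] Every torsion-free quotient of $T_X$ has non-negative degree with respect to $g$.
\end{itemize}
\end{cor}

We now describe the proof and its sources.
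The degree of $E$ is the integral of the trace of the curvature of any metric on $E$.
The plan of dividing this trace into a horizontal part, controlled by the curvature of $g$,
and a vertical part, controlled by Stokes's theorem,
is that of \cite{HW20, Mat18}.
For the vertical part we use the integration by parts formula for twisted forms
on which \cite{Dem02} is based, and which also appears in \cite{ZZ23}.
The new point is to apply it to the smooth metrics $h/(|\eta|_h^2+\e)$,
for which the norm of $\eta$ is at most $1$ and tends to $1$ almost everywhere.
The integrand that results is uniformly bounded,
so the zeros of $\eta$ can be ignored.
Once the horizontal curvature is known to vanish,
the usual Bochner argument (cf.\ \cite{KW70}) finishes the proof.
For pseudo-effective $E^{-1}$, conclusions (1)--(3) of Theorem \ref{thm-key} are due to \cite{ZZ23}.
We have not found the inequality $\deg E\geq 0$, or Corollary \ref{cor-main} (3), in the literature.

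Section \ref{Sec-2} contains two classical lemmas, with proofs.
The results above are proved in Section \ref{Sec-3},
and Section \ref{Sec-4} raises two questions.

\section{Preliminaries}\label{Sec-2}

Let $(X,g)$ be a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega$,
and put $d\mu:=\omega^n/n!$.
We identify a real $(1,1)$-form $\alpha=\ai\sum\alpha_{j\bar k}\,dz_j\wedge d\bar z_k$
with the hermitian form $\alpha(v,\bar v)=\sum\alpha_{j\bar k}v_j\bar v_k$,
so that $\omega$ corresponds to $g$.
We write $\tr_U\alpha$ for its trace on a subspace $U\subset T_{X,p}$
and $\tr\alpha$ for its full trace, and we put $\Delta:=\tr\deldel$.
The curvature tensor $R(v,\bar w,x,\bar y)$ of $g$ is symmetric in $(v,x)$ and in $(w,y)$.
The holomorphic sectional curvature is \textit{semi-positive} if
$R(v,\bar v,v,\bar v)\geq 0$ for all $v \in T_X$.

\subsection{Bochner formulas for twisted forms}\label{subsec-2-1}

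Let $h$ be a smooth hermitian metric on a line bundle $E$.
Its curvature form is $\Theta_h=\deldel\varphi$,
where $e^{-\varphi}$ is the squared norm of a local holomorphic frame.
The degree
$$
\deg E:=\int_X\tr\Theta_h\,d\mu=\frac{2\pi}{(n-1)!}\int_X c_1(E)\wedge\omega^{n-1}
$$
does not depend on $h$.

Let $\eta\in H^0(X,\Omega^m_X\otimes E)$ be non-zero and decomposable.
Its zero locus $Z$ is a nowhere dense analytic subset, and hence has measure zero.
On $X\setminus Z$, we have the smooth subbundles
$$
V:=\Ker\eta=\{v\in T_X \,|\, \iota_v\eta=0\} \quad\text{ and }\quad W:=V^\perp
$$
of rank $n-m$ and $m$.
For an orthonormal basis $e_1,\dots,e_m$ of $W$, we put
\begin{equation}\label{eq-def}
\rho(v,\bar v):=\sum_{j=1}^m R(v,\bar v,e_j,\bar e_j)
\quad\text{ and }\quad
S:=\tr_W\rho=\sum_{i,j=1}^m R(e_i,\bar e_i,e_j,\bar e_j).
\end{equation}
Both are smooth and bounded on $X\setminus Z$, and neither depends on $h$ or on the basis.

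\begin{lemm}\label{lem-boch}
For any smooth metric $h$ on $E$, the function $f:=|\eta|_h^2$ satisfies
\begin{gather}
\deldel f\,(v,\bar v)=|\nabla_v\eta|^2+f\cdot(\rho-\Theta_h)(v,\bar v)
\quad\text{ on } X\setminus Z, \label{eq-B1}\\
\int_{X\setminus Z} f\,\tr_V\Theta_h\,d\mu\geq 0, \label{eq-B2}
\end{gather}
where $\nabla$ is the Chern connection of $\Omega^m_X\otimes E$.
\end{lemm}

\begin{proof}
A holomorphic section $s$ of a hermitian bundle with curvature $\Theta$ satisfies
$\deldel|s|^2(v,\bar v)=|\nabla_v s|^2-\langle\Theta(v,\bar v)s,s\rangle$.
At a point of $X \setminus Z$, the form $\eta$ is a multiple of $e_1^*\wedge\dots\wedge e_m^*$,
so the last inner product is $f\cdot(\Theta_h-\rho)(v,\bar v)$ for $s=\eta$.
This is (\ref{eq-B1}).

For (\ref{eq-B2}), we may assume that $m<n$.
In a local frame of $E$, we regard $\eta$ as a holomorphic $m$-form and put
$\gamma:=\partial\eta-\partial\varphi\wedge\eta$.
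The form $\sigma:=\ai^{\,m^2}e^{-\varphi}\eta\wedge\bar\eta$ is globally defined and smooth on $X$.
From $\partial(e^{-\varphi}\eta)=e^{-\varphi}\gamma$, $\dbar\eta=0$, and
$\partial\bar\gamma=-\partial\dbar\varphi\wedge\bar\eta$, we get
$$
\deldel\sigma=\ai^{\,(m+1)^2}e^{-\varphi}\gamma\wedge\bar\gamma-\Theta_h\wedge\sigma.
$$
We multiply this by $\omega^{n-m-1}/(n-m-1)!$.
The left hand side becomes exact.
The first term on the right becomes $e^{-\varphi}|\gamma|^2d\mu\geq0$.
The term $\Theta_h\wedge\sigma$ becomes $f\tr_V\Theta_h\,d\mu$ on $X \setminus Z$,
because $\sigma=f\prod_{j=1}^m\ai\,e_j^*\wedge\bar e_j^*$.
Stokes's theorem gives (\ref{eq-B2}).
\end{proof}

\subsection{Holomorphic sectional curvature on a subspace}\label{subsec-2-2}

The next lemma combines Berger's averaging argument \cite{Ber66}
with an easy case of the lemma on minimizers used in \cite{Yan18, Mat18}.

\begin{lemm}\label{lem-berger}
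Assume that the holomorphic sectional curvature is semi-positive.
Let $W\subset T_{X,p}$ be a subspace of dimension $m\geq1$, and define $\rho$ and $S$ by $(\ref{eq-def})$.
Then $S\geq0$.
If $S=0$, then $R$ vanishes when all four arguments lie in $W$, and $\rho\geq0$ on $T_{X,p}$.
\end{lemm}

\begin{proof}
The mean of $z_i\bar z_jz_k\bar z_l$ over the unit sphere of $\mathbb{C}^m$
is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/m(m+1)$.
Hence the mean of $R(e,\bar e,e,\bar e)$ over the unit vectors $e\in W$ is $2S/m(m+1)$,
and so $S\geq0$.
If $S=0$, the polynomial $R(e,\bar e,e,\bar e)$ vanishes on $W$,
and then so does $R$ by its symmetries.
Moreover, for $e\in W$ and $v\in T_{X,p}$, the mean of
$R(x,\bar x,x,\bar x) \geq 0$ over the circle $x=e+sv$, $|s|=r$, is
$$
4r^2R(v,\bar v,e,\bar e)+r^4R(v,\bar v,v,\bar v).
$$
Letting $r\to0$, we obtain $R(v,\bar v,e,\bar e)\geq0$. Thus $\rho\geq0$.
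\end{proof}

\section{Proof of the results}\label{Sec-3}

\subsection{Proof of Theorem \ref{thm-key}}\label{subsec-3-1}

We keep the notation of subsection \ref{subsec-2-1}.

\begin{step}[The degree inequality]\label{step1}
We first prove that
\begin{equation}\label{eq-deg}
\deg E\geq\int_{X\setminus Z}S\,d\mu.
\end{equation}
Fix a smooth metric $h$ on $E$ and put $f:=|\eta|^2_h$. For $\e>0$, we set
$$
h_\e:=\frac{h}{f+\e}\quad\text{ and }\quad
t:=|\eta|^2_{h_\e}=\frac{f}{f+\e}\in[0,1).
$$
The metric $h_\e$ is smooth on $X$, and its curvature $\Theta_\e=\Theta_h+\deldel\log(f+\e)$ is
$$
\Theta_\e(v,\bar v)=\Theta_h(v,\bar v)+\frac{\deldel f\,(v,\bar v)}{f+\e}
-\frac{|\langle\nabla_v\eta,\eta\rangle|^2}{(f+\e)^2}.
$$
Since $|\langle\nabla_v\eta,\eta\rangle|^2\leq(f+\e)|\nabla_v\eta|^2$,
formula (\ref{eq-B1}) gives
\begin{equation}\label{eq-convex}
\Theta_\e\geq t\rho+(1-t)\Theta_h\quad\text{ on }X\setminus Z.
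\end{equation}
On the other hand, (\ref{eq-B2}) for the metric $h_\e$ reads $\int t\tr_V\Theta_\e\,d\mu\geq0$.
Subtracting this from $\deg E=\int\tr\Theta_\e\,d\mu$ and using (\ref{eq-convex}), we obtain
\begin{align*}
\deg E&\geq\int_{X\setminus Z}\big(\tr_W+(1-t)\tr_V\big)\Theta_\e\,d\mu\\
&\geq\int_{X\setminus Z}\big(\tr_W+(1-t)\tr_V\big)\big(t\rho+(1-t)\Theta_h\big)\,d\mu.
\end{align*}
The last integrand is bounded independently of $\e$.
As $\e\to0$, we have $t\to1$ on $X\setminus Z$, so the integrand tends to $\tr_W\rho=S$.
Dominated convergence proves (\ref{eq-deg}).
Since $S\geq0$ by Lemma \ref{lem-berger}, it follows that $\deg E\geq0$.
\end{step}

\begin{step}[Parallelism of $\eta$]\label{step2}
From now on, we assume that $\deg E=0$.
Then $S\equiv0$ by (\ref{eq-deg}), and hence $\rho\geq0$ by Lemma \ref{lem-berger}.
As $\tr\Theta_h$ has integral zero, we can solve $\Delta u=-\tr\Theta_h$ on $X$.
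After replacing $h$ with $he^{-u}$, we have $\tr\Theta_h=0$.
The trace of (\ref{eq-B1}) then gives
$$
\Delta f\geq|\nabla\eta|^2
$$
on $X\setminus Z$, and so on $X$ by continuity.
Integrating, we find $\nabla\eta=0$. In particular, $f$ is a positive constant and $Z=\emptyset$.
\end{step}

\begin{step}[Flatness of $W$]\label{step3}
Since $\eta$ is parallel, so are $V$, $W$, and the orthogonal projection $P:T_X\to W$.
In particular $\dbar P=0$, and thus $V$ and $W$ are holomorphic.
The curvature preserves parallel subbundles, so $R(v,\bar w,x,\bar y)=0$
when $x$ and $y$ lie in different summands of $V\oplus W$.
By the symmetries of $R$, the same holds when any unbarred argument and any barred argument
lie in different summands.
Therefore $R$ is the sum of its restrictions to $V$ and to $W$.
The latter is zero by Lemma \ref{lem-berger}, so the vectors of $W$ are truly flat.
Finally, (\ref{eq-B1}) now gives $\Theta_h=\rho=0$. \qed
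\end{step}

\begin{rem}\label{rem-general}
The following change of notation, which we do not need below,
extends Theorem \ref{thm-key} to forms that are not decomposable.
At a point of $X\setminus Z$, take an orthonormal basis $e_1,\dots,e_n$ of $T_X$ with
$\langle\iota_{e_j}\eta,\iota_{e_k}\eta\rangle=b_j\delta_{jk}|\eta|^2$.
Then $0\leq b_j\leq1$, and $W$ is spanned by the $e_j$ with $b_j>0$.
Replace $\tr_W\alpha$, $\tr_V\alpha$, and $\rho$ respectively with
$$
\sum b_j\,\alpha(e_j,\bar e_j),\qquad \sum(1-b_j)\,\alpha(e_j,\bar e_j),\qquad
\sum b_j\,R(\cdot,\cdot,e_j,\bar e_j).
$$
Lemma \ref{lem-boch} remains valid because
$\langle e_j^*\wedge\eta,e_k^*\wedge\eta\rangle=(1-b_j)\delta_{jk}|\eta|^2$
and $\langle e_j^*\wedge\iota_{e_k}\eta,\eta\rangle=b_j\delta_{jk}|\eta|^2$.
For Lemma \ref{lem-berger}, we average over $e=\sum\sqrt{b_j}\,z_je_j$ with $|z|=1$.
The three steps are unchanged.
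\end{rem}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-3-2}

We may assume that $m:=\dim Y\geq1$. We put
$$
E:=\phi^*K_Y^{-1}\quad\text{ and }\quad\eta:=\Lambda^m d\phi\in H^0(X,\Omega_X^m\otimes E).
$$
In local coordinates $(y_1,\dots,y_m)$ of $Y$, the form $\eta$ is
$\phi^*dy_1\wedge\dots\wedge\phi^*dy_m$.
Thus it is decomposable, its zero locus $Z$ is the critical locus of $\phi$,
and $V=\Ker d\phi$ outside $Z$.
By Sard's theorem, $\eta\neq0$.
A metric on $K_Y$ with plurisubharmonic weights pulls back to such a metric on $\phi^*K_Y$,
since $\phi$ is open on the dense set $X\setminus Z$.
Pairing its curvature with $\omega^{n-1}$ shows that $\deg E\leq0$.
Hence $\deg E=0$ by Theorem \ref{thm-key}, and all the conclusions of that theorem hold.
In particular, we obtain (1) and (2).

We next prove (4). Let $D\subset Y$ be a coordinate polydisc centered at a point $0$.
By (2), the vector fields $\partial/\partial y_j$ lift to holomorphic sections $v_j$ of $W$ over $\phi^{-1}(D)$.
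Since $\phi$ is proper, the flow of $v_j$ exists as long as its image stays in $D$.
The holomorphic map
$$
D\times\phi^{-1}(0)\to\phi^{-1}(D),\qquad
(y,x)\mapsto\exp(y_1v_1)\circ\dots\circ\exp(y_mv_m)(x)
$$
commutes with the projections to $D$, and running the flows backwards gives its inverse.

For (3), suppose first that the fibers are connected.
The $(1,1)$-form $\omega_W:=\omega(P\cdot,P\cdot)$ is parallel, and hence closed.
For a real vector field $\xi$ tangent to the fibers, we have $\iota_\xi\omega_W=0$,
and so $\mathcal{L}_\xi\omega_W=0$ by Cartan's formula.
Therefore $\omega_W$ is the pull-back of a closed form on $Y$.
This form defines a K\"ahler metric $g_Y$ for which
$d\phi:(W,g)\to\phi^*(T_Y,g_Y)$ is a holomorphic isometry, that is, $g_Q=\phi^*g_Y$.
The parallel subbundle $W$ consists of truly flat vectors, so its curvature is zero.
As $\phi$ is a surjective submersion, $g_Y$ is flat.
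By Bieberbach's theorem, a compact flat K\"ahler manifold
has a finite \'etale cover by a complex torus.

In general, by (4), the connected components of the fibers form a finite \'etale cover $Y'\to Y$,
and the preceding paragraph applies to $X\to Y'$.
Hence $Y$ is covered by a torus.
Passing to the Galois closure, we can write $Y=T/G$ with $T$ a torus and $G$ a finite group acting freely.
Automorphisms of $T$ are affine, so the $G$-average of a translation-invariant metric
is again translation-invariant, and it descends to a flat K\"ahler metric on $Y$. \qed

\begin{rem}\label{rem-conn}
Let $C$ be an elliptic curve and $a\in C$ be a point of order two.
Let $Y$ be the quotient of $X:=C\times C$ by the free involution $(z,w)\mapsto(z+a,-w)$.
Then $K_Y$ is torsion. The flat metric $g=|dz|^2+|dz+dw|^2$ is not invariant under the involution,
so $g_Q=g$ is not a pull-back from $Y$.
Thus, for disconnected fibers, $g_Q$ need only descend to $Y'$.
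\end{rem}

\subsection{Proof of Theorem \ref{thm-mero} and Corollary \ref{cor-main}}\label{subsec-3-3}

We will use that decomposability is a closed condition,
so it suffices to check it on a dense subset.

\begin{proof}[Proof of Theorem \ref{thm-mero}]
We may assume that $m:=\dim Y\geq1$.
We extend $\phi^*K_Y$ across $I$ as in \cite{Mat22, ZZ25}.
Let $\tau$ and $q$ be the projections of the graph of $\phi$ to $X$ and $Y$,
and let $E$ be the dual of the coherent sheaf $\tau_*q^*K_Y$.
It is reflexive of rank one, hence a line bundle, and it equals $\phi^*K_Y^{-1}$ on $X\setminus I$.
The set $I$ has codimension at least two, and both holomorphic functions and
plurisubharmonic functions extend across such a set (see \cite{GR56} for the latter).
Hence $\Lambda^md\phi$ extends to a non-zero decomposable form $\eta\in H^0(X,\Omega^m_X\otimes E)$,
and $E^{-1}$ is pseudo-effective. In particular, $\deg E\leq0$.
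Theorem \ref{thm-key} now gives all the assertions except the last one.
The last one follows from the argument with $\omega_W$ in subsection \ref{subsec-3-2}, which is local on $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(1) Let $X\dashrightarrow Y$ be an MRC fibration with $Y$ smooth and projective.
The base $Y$ is not uniruled by \cite{GHS03},
and a non-uniruled projective manifold has pseudo-effective canonical bundle by \cite{BDPP13}.
By Theorem \ref{thm-mero}, the truly flat vectors at any point
form a space of dimension at least $\dim Y$.

(2) We apply Theorem \ref{thm-key} with $m=1$ and $E=\mathcal{O}_X$.
It shows that a non-zero holomorphic $1$-form has no zeros and that its $g$-dual vector is truly flat.
Hence, for every $p$, evaluation at $p$ maps $H^0(X,\Omega_X)$ injectively and anti-linearly
into the space of truly flat vectors.

(3) A torsion-free quotient $Q$ of rank $m\geq1$ gives a non-zero map $\Lambda^mT_X\to\det Q$.
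It is decomposable where $Q$ is locally free.
We apply Theorem \ref{thm-key} with $E=\det Q$.
\end{proof}

\section{Open problems related to the degree inequality}\label{Sec-4}

We end with two questions to which we do not know the answers.
Our argument uses the K\"ahler condition both in Stokes's theorem
and through the symmetries of $R$.

\begin{prob}
Let $X$ be a compact K\"ahler manifold with a hermitian metric
whose Chern connection has semi-positive holomorphic sectional curvature.
Is every surjective morphism from $X$ to a manifold with pseudo-effective canonical bundle a submersion?
\end{prob}

If $g$ has positive holomorphic sectional curvature, then (\ref{eq-deg}) shows that
every non-zero torsion-free quotient of $T_X$ has positive degree.
This condition involves only the K\"ahler class of $g$.

\begin{prob}
Which K\"ahler classes satisfying this condition contain a metric
with positive holomorphic sectional curvature?
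\end{prob}

\end{document}
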